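\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem,microtype,booktabs}
\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=4pt,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
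\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ev}{\mathsf E}
\newcommand{\Lc}{\mathsf L}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fro}[1]{\lVert#1\rVert_{\mathrm F}}

\title{Peak intensities of general Gaussian fields in arbitrary dimension:
a Dyson formula, dimension-free errors, and universal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the Kac--Rice peak weight of a smooth Gaussian field with general
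mean and covariance on a Riemannian manifold of dimension $n$. The weight is
expressed through two $n\times n$ matrices that solve a system of Dyson type.
Under explicit regularity conditions on the solution, the error in the
logarithm of the peak intensity is governed by one number $\Ncal$, the squared
Hilbert--Schmidt norm of the normalized Hessian covariance. The error is $o(n)$
whenever $\Ncal=o(n)$, and it is $O(\Ncal)$, with no dependence on $n$, when the
solution has a spectral gap. The same matrices locate the peak height
distribution. No invariance, independence of entries or lower bound on the
covariance is assumed. For completely arbitrary jet laws, singular ones
included, we bound the logarithm of the weight on both sides, up to $O(n)$, by
one explicit concave program taken at two universal values of a parameter. Both
results rest on a dimension-free inequality: a normalized Gaussian symmetric
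matrix whose free model is bounded below by $\delta$ is positive definite with
probability at least $\exp(-C\delta^{-9}\Ncal)$. As applications we compute the
complexity of local maxima for the elastic manifold and for fields on products
of spheres, with errors that are uniform in the number of sites.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Peak-based inference in imaging and cosmology and the theory of random energy
landscapes begin with the same two questions: how many local maxima a smooth
random field has on average, and how high they are
\citep{BBKS,CS2017,Fyodorov,ABA}. For a Gaussian field $X$ on a Riemannian
manifold of dimension $n$, the Kac--Rice formula \citep{AT,AW,CS2015} reduces
both questions to the conditional peak weight
\[
J(t,x)=\E\big[|\det\nabla^2X(t)|\ind_{\{\nabla^2X(t)\prec0\}}\mid
X(t)=x,\nabla X(t)=0\big]
\]
and to its average $J(t)$ over the height. Isotropy turns these weights into
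integrals over the Gaussian orthogonal ensemble
\citep{Fyodorov,BrayDean,ABA,CS2018}. On surfaces, Cheng, Yu and Cao
\citep{CYC} recently evaluated them for every mean and covariance, extending
work of Longuet-Higgins \citep{LH}. Their reduction uses the fact that a
$2\times2$ matrix is definite exactly when its trace part dominates its
traceless part. They note that this fails for $n\ge3$ and leave general fields
in higher dimensions open.

The most general results for large $n$ are due to Ben Arous, Bourgade and
McKenna \citep{BBM1,BBM2}. They find the exponential growth rate of the weight
when the Hessian is a well-behaved random matrix ensemble shifted by a fixed
number of Gaussian variables. To count extrema, they require that the suitably
shifted ensemble be definite with probability tending to one. This requirement
fails for large systems with local interactions. Such a Hessian has many weakly
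dependent parts, some of which are atypical, and definiteness remains an
exponentially rare event after the shift. Its probability then has to be
estimated with no joint eigenvalue density and, in general, no independence.

This paper supplies that estimate for every Gaussian symmetric matrix and
derives the peak weight from it. Given $\nabla X(t)=0$, write
$-\nabla^2X(t)=A+\sum_ig_iA_i$ with independent standard normal $g_i$, and set
\[
\eta(Z)=\sum_iA_iZA_i,\qquad \Ccal(Z)=\sum_i\tr(A_iZ)A_i,\qquad
\Ncal(Z)=\sum_{i,j}\{\tr(ZA_iZA_j)\}^2 .
\]
We obtain three results.
\begin{enumerate}
\item \textit{A Dyson formula for peak intensities and heights.}
Let $G\succ0$ and $F\succeq0$ be a regular solution, in the sense of
Definition~\ref{def:regular}, of
\[
G^{-1}+\eta(G)=A+\Ccal(G+F),\qquad F=G\eta(F)G,
\]
and let $P=G+F$. Theorem~\ref{thm:dyson} gives
\[
\log J(t)=-\log\det G+\tfrac12\tr\{G\eta(G)\}-\tfrac12\tr\{P\Ccal(P)\}
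+\text{error}.
\]
For a gapped solution the error is $O(\Ncal(G))$. Since $\Ncal$ is bounded for
typical mean-field covariances, this determines their peak intensity up to a
constant factor, uniformly in $n$. Without a gap the error is $o(n)$ as soon as
$\Ncal(G)=o(n)$, provided the noise can move the Hessian into the cone.
Corollary~\ref{cor:height} shows that the peak height concentrates at an
explicit linear function of $P$.

\item \textit{Two-sided bounds for every jet law.}
Theorem~\ref{thm:universal} makes no assumption on $A$ or the $A_i$. It shows
that, up to a universal constant in the constraint and a factor $e^{O(n)}$ in
the weight, definiteness of a random matrix $M+\Delta$ with mean $M$ can be
replaced by the second moment condition $\E[\Delta M^{-1}\Delta]\preceq M$.
This condition plays the role of the circular cone in \citep{CYC}, and it leads
to a concave program with linear matrix inequality constraints.

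\item \textit{A dimension-free bound for the peak constraint.}
Let $\eta(I)\preceq I$, and let $A+S$ be the free model obtained by replacing
the $g_i$ with free semicircular variables. Theorem~\ref{thm:positive} states
that $A+S\succeq\delta$, with $0<\delta\le1$, implies
\[
\PP\Big(A+\sum_ig_iA_i\succ0\Big)\ge\exp\{-C\delta^{-9}\Ncal(I)\}.
\]
The intrinsic freeness theory of Bandeira, Boedihardjo and van Handel
\citep{BBvH} reaches the same threshold, but needs the covariance to be small
compared with a negative power of $\log n$. The small-ball theorem of Akbas and
Sra \citep{AS}, from their proof of the Matrix Spencer conjecture, has no
logarithm. It gives $\PP(\norm{\sum_ig_iA_i}<4)\ge e^{-cn}$, whereas the free
norm is at most $2$. The Dyson formula needs the exact threshold and an exponent
$o(n)$ together.
\end{enumerate}

Two families of fields illustrate the formula. For the elastic manifold we
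obtain the complexity predicted by Fyodorov and Le Doussal \citep{FLD}
uniformly in the volume, where \citep{BBM2} treats a fixed lattice. For fields
on a product of spheres we allow any number of factors and any regular
interaction pattern. Only expected counts are studied here.

Sections~\ref{sec:framework} and~\ref{sec:operators} set up the Kac--Rice
formula and the free model. Section~\ref{sec:positive} bounds the probability
of the peak constraint, Section~\ref{sec:dyson} proves the Dyson formula, and
Section~\ref{sec:universal} treats arbitrary jet laws. The examples are in
Section~\ref{sec:examples}, and Section~\ref{sec:discussion} describes what
remains open. Appendix~\ref{app:statistics} proves two estimates for linear
eigenvalue statistics.

\section{Peak intensities}
\label{sec:framework}

\subsection{Model and Kac--Rice formula}
Let $X$ be a Gaussian field on a smooth Riemannian manifold $\mathcal M$ of
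dimension $n$. Gradients and covariant Hessians are written in a local
orthonormal frame.

\begin{assumption}[Regularity]
\label{ass:regularity}
The sample paths of $X$ are almost surely $C^3$, and $(X(t),\nabla X(t))$ has a
nonsingular covariance matrix for every $t\in\mathcal M$.
\end{assumption}

The Hessian law may be singular. Let $N(D)$ count the local maxima of $X$ in a
Borel set $D$, and define $J(t)$ as $J(t,x)$ without the conditioning on
$X(t)$. By \citep[Theorems~6.2 and~6.4, Proposition~6.5]{AW},
\begin{equation}\label{eq:KR}
\E[N(D)]=\int_D\ell(t)\dd\mathrm{vol}(t),\qquad
\ell(t)=p_{\nabla X(t)}(0)\,J(t).
\end{equation}
When $J(t)>0$, the height of a peak at $t$ has density
$h_t(x)=p_{X(t)\mid\nabla X(t)=0}(x)J(t,x)/J(t)$ \citep{CS2015}. The two
Gaussian densities in these formulas are explicit, so the problem is to
evaluate the weights.

\subsection{Gaussian regression}
Fix $t$. Given $\nabla X(t)=0$, the Hessian and the height are jointly Gaussian
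and can be written as
\begin{equation}\label{eq:representation}
-\nabla^2X(t)=A+W(g),\qquad X(t)=\bar\mu+\langle\iota,g\rangle,\qquad
W(y)=\sum_{i=1}^my_iA_i .
\end{equation}
Here $A,A_1,\dots,A_m$ are real symmetric $n\times n$ matrices,
$\iota\in\R^m$, and $g$ has the standard Gaussian law $\gamma$ on $\R^m$. Put
\[
\mathfrak D(M)=\det M\,\ind_{\{M\succ0\}},\qquad
\Kcal(A)=\E[\mathfrak D(A+W(g))].
\]
Then $J(t)=\Kcal(A)$. As in \citep[Section~6]{CYC}, $h_t$ is the density of
$\bar\mu+\langle\iota,y\rangle$ under the tilted law
\begin{equation}\label{eq:tilted}
\nu(\mathrm dy)=\mathfrak D(A+W(y))\,\gamma(\mathrm dy)/\Kcal(A).
\end{equation}
Conditioning also on $X(t)=x$ gives another Hessian law of the form
\eqref{eq:representation}. Every result on $\Kcal$ therefore applies to
$J(t,x)$ as well.

\section{Covariance operators and the free model}
\label{sec:operators}
We write $|\cdot|$ for the Euclidean norm, $\norm\cdot$ for the operator norm
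and $\fro\cdot$ for the Frobenius norm. Scalars are identified with multiples of
the identity. Unless stated otherwise, $C$ and $c$ are positive absolute
constants whose values may change.

\subsection{Covariance operators}
For an $n\times n$ matrix $Z\succeq0$ and an $m\times m$ matrix $Q\succeq0$,
define
\begin{equation}\label{eq:operators}
\eta_Q(Z)=\sum_{i,j}Q_{ij}A_iZA_j,\qquad
\Gamma(Z)=\big(\tr(ZA_iZA_j)\big)_{i,j},\qquad
\Ncal_Q(Z)=\fro{Q^{1/2}\Gamma(Z)Q^{1/2}}^2 .
\end{equation}
These quantities are nondecreasing in $Z$ and in $Q$. We omit $Q$ when $Q=I$,
which recovers the notation of Section~\ref{sec:intro}, and we abbreviate
$\Ncal=\Ncal(I)$. As linear maps on $n\times n$ matrices, $\eta$ and $\Ccal$
both have squared Hilbert--Schmidt norm $\Ncal$.

The map $\Ccal$ is the covariance operator of $W(g)$, so $\Ncal$ is the sum of
the squared covariance eigenvalues. It acts as an effective number of
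independent blocks. If $W(g)$ consists of $p$ independent GOE blocks with norms
of order one, then $\Ncal$ is of order $p$, whatever the block sizes.

\subsection{The free model}
Let $\Lc_1,\dots,\Lc_m$ be the left creation operators on the full Fock space
over $\mathbb C^m$, and set
\[
\Lc=\sum_iA_i\otimes\Lc_i,\qquad S=\Lc+\Lc^* .
\]
Let $\Ev$ denote compression to $\mathbb C^n$ tensored with the vacuum vector.
Then $\Tr=\tr\circ\,\Ev$ is a positive trace on the von Neumann algebra
generated by the matrices and the operators $\Lc_i+\Lc_i^*$ \citep{NS}.
Conjugation by the parity operator fixes the matrices and sends $S$ to $-S$.
Since $\Lc^*Z\Lc=\eta(Z)$, we have $\norm S\le2\norm{\eta(I)}^{1/2}$ and, for
$Z\succ0$,
\begin{equation}\label{eq:factor}
Z^{-1}+\eta(Z)+S=(Z^{-1}+\Lc)^*Z(Z^{-1}+\Lc)\succeq0 .
\end{equation}
Let $M$ be symmetric, and let $z$ have positive imaginary part or lie below the
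spectrum of $M+S$. Taking the Schur complement at the vacuum gives the Dyson
equation
\begin{equation}\label{eq:MDE}
G^{-1}+\eta(G)=M-z,\qquad G=\Ev[(M+S-z)^{-1}].
\end{equation}
Together, \eqref{eq:factor} and \eqref{eq:MDE} give Lehner's criterion
\citep{Lehner}: $M+S\succeq\delta$ if and only if, for every $\delta'<\delta$,
some $Z\succ0$ satisfies $M-\delta'\succeq Z^{-1}+\eta(Z)$.

We also use the following case of Harg\'e's inequality \citep{Harge}. If
$\Omega\subset\R^m$ is convex and symmetric with $\gamma(\Omega)>0$, then
\begin{equation}\label{eq:Harge}
\E[u(g)\mid g\in\Omega]\le\E[u(g)]\qquad\text{for every convex }u .
\end{equation}
In particular, $\Cov(g\mid g\in\Omega)\preceq I$.
Table~\ref{tab:notation} lists the symbols that recur across sections.

\begin{table}[htbp]
\centering\small
\caption{Recurring symbols.}
\label{tab:notation}
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Location\\
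\midrule
$A$, $W$, $\bar\mu$, $\iota$ & Hessian and height given $\nabla X(t)=0$ & \eqref{eq:representation}\\
$\mathfrak D$, $\Kcal$, $\nu$ & peak weight, its expectation, tilted law & \S\ref{sec:framework}\\
$\eta$, $\Ccal$, $\Gamma$, $\Ncal$ & covariance operators, effective number of blocks & \S\ref{sec:intro}, \eqref{eq:operators}\\
$S$, $\Lc$, $\Ev$, $\Tr$ & free model, creation part, vacuum compression, trace & \S\ref{sec:operators}\\
$G$, $F$, $P$, $b_*$, $\Fcal$ & Dyson solution, optimal shift, value & \eqref{eq:system}, \eqref{eq:value}\\
$\Hcal$, $\Gcal_{p,r}$ & Gaussian entropy, concave program & \eqref{eq:program}\\
\bottomrule
\end{tabular}
\end{table}

\section{The probability of the peak constraint}
\label{sec:positive}
We reveal the Gaussian matrix gradually and represent its unrevealed part by
the free model. The edge of the resulting operator is tracked by a regularized
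form of Lehner's criterion, in which some covariance may be discarded at a
price. This device comes from Kathuria's proof of the Matrix Spencer conjecture
\citep{Kathuria}. The regularizer here is different. It is a small power of
$\Ncal_Q(Z)$, which removes the dimension and preserves the exact edge. A
maximum principle for the heat equation then turns the local estimate into a
bound on a probability.

\begin{theorem}[Dimension-free bound for the peak constraint]
\label{thm:positive}
Suppose that $\eta(I)\preceq I$ and $A+S\succeq\delta$ for some
$0<\delta\le1$. Then
\[
\PP\big(A+W(g)\succ0\big)\ge\exp(-C\delta^{-9}\Ncal).
\]
\end{theorem}

\begin{proof}
Note that $A=\Ev[A+S]\succeq\delta$, so we may assume $\Ncal>0$. Set
\[
\varepsilon=\frac\delta{16},\quad \kappa=(1+\varepsilon)^3,\quad
q=\frac1{96},\quad \theta=\frac{\delta^{1+4q}}{16},\quad
\zeta=\frac{\delta^2}{32n},\quad \beta=\frac{c_0\varepsilon^2\theta^5}{\Ncal},
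\]
where the absolute constant $c_0$ is fixed in Step~1. For $y\in\R^m$,
$0<s\le1$, $Z\succ0$ and $0\preceq Q\preceq I$, define
\begin{align*}
\Rcal&=\theta s^{1/4}\{1+\Ncal_Q(Z)/\Ncal\}^q,\\
\Psi(y,s,Z,Q)&=\lambda_{\max}\big(Z^{-1}+\kappa s\,\eta_Q(Z)-A-W(y)\big)
+\zeta\tr Z+\Rcal+\beta\tr(I-Q),
\end{align*}
and let $\Phi(y,s)=\min_{Z,Q}\Psi$. On sublevel sets of $\Psi$, both $Z$ and
$Z^{-1}$ are bounded, locally uniformly in $(y,s)$. Hence the minimum is
attained and $\Phi$ is continuous. We have
\begin{equation}\label{eq:Phiends}
\Phi(y,s)\ge-\lambda_{\min}(A+W(y)),\qquad \Phi(0,1)\le-\delta/4 .
\end{equation}
The first bound is immediate. For the second, $\sqrt\kappa-1\le2\varepsilon$
gives $A-\delta/2+\sqrt\kappa S\succeq\delta/4$. By \eqref{eq:MDE}, some
$0\prec Z\preceq4/\delta$ satisfies $Z^{-1}+\kappa\eta(Z)-A=-\delta/2$. For this
$Z$ and $Q=I$, each of $\zeta\tr Z$ and $\Rcal$ is at most $\delta/8$.

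In Steps~1--4 we fix $(y,s)$ and a minimizer $(Z,Q)$.

\emph{Step 1: bounds at the minimizer.} For $a>0$ let
$Z_a=(Z^{-1}+a)^{-1}$, so that $Z_a\preceq Z$ and $Z_a\preceq1/a$. Replacing $Z$
by $Z_a$ raises the eigenvalue term by at most $a$ and lowers $\tr Z$. Comparison
with $(Z_a,Q)$ for $a=\theta s^{1/4}$ gives
$\Rcal\le a+a(1+a^{-4})^q$, and therefore
\begin{equation}\label{eq:Nbound}
1+\Ncal_Q(Z)/\Ncal\le C\theta^{-4}s^{-1}.
\end{equation}
Comparison with $(Z_a,I)$ for $a=\sqrt s$, using $\eta(Z_a)\preceq1/a$, gives
\begin{equation}\label{eq:Qbound}
\beta\tr(I-Q)\le(1+\kappa)\sqrt s+\theta s^{1/4}(1+s^{-2})^q\le Cs^{1/5}.
\end{equation}
Let $T=\kappa s\,Q^{1/2}\Gamma(Z)Q^{1/2}$, and let
$\Rcal'=q\Rcal/\{\Ncal+\Ncal_Q(Z)\}$ be the derivative of $\Rcal$ with respect
to $\Ncal_Q(Z)$. By \eqref{eq:Nbound}, $\Rcal'\ge c\theta^5s^{5/4}/\Ncal$. For a
unit vector $v$ and small $a>0$, replace $Q$ by
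$Q^{1/2}(I-avv^\top)Q^{1/2}$. The eigenvalue term does not increase. At $a=0$,
the last term of $\Psi$ has derivative at most $\beta$, and $\Rcal$ has
derivative $-2\Rcal'(\kappa s)^{-2}v^\top T^2v$. Minimality gives
$\norm T^2\le(\kappa s)^2\beta/(2\Rcal')\le Cc_0\varepsilon^2$. We fix $c_0$
small enough that, together with \eqref{eq:Nbound},
\begin{equation}\label{eq:Tbound}
\norm T\le\varepsilon/2,\qquad
\fro T^2=(\kappa s)^2\Ncal_Q(Z)\le C\theta^{-4}s\,\Ncal .
\end{equation}

\emph{Step 2: stationarity in $Z$.} With $e_j$ the standard basis of $\R^m$, put
\[
\widetilde W(v)=Z^{1/2}W(v)Z^{1/2},\qquad
B_j=\sqrt{\kappa s}\,\widetilde W(Q^{1/2}e_j),\qquad
L(K)=\sum_jB_jKB_j .
\]
The Gram matrix of the $B_j$ is $T$. The self-adjoint map $L$ is represented by
$\mathbf L=\sum_jB_j\otimes B_j$, and $\fro{\mathbf L}=\fro T$. For
$Z'=Z^{1/2}(I+K)Z^{1/2}$ with $K$ symmetric and small,
\[
Z^{1/2}\{Z'^{-1}+\kappa s\,\eta_Q(Z')\}Z^{1/2}=(I+K)^{-1}+L(I+K).
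\]
Let $\Xi$ be the gradient of $\zeta\tr Z'+\Rcal$ with respect to $K$ at $K=0$.
Since $\Rcal$ is nondecreasing in $Z'$, $\Xi\succeq\zeta Z\succ0$. The first
order condition provides a subgradient $P_0$ of $\lambda_{\max}$, that is, a
matrix $P_0\succeq0$ of unit trace supported on the top eigenspace, such that
$P=Z^{-1/2}P_0Z^{-1/2}$ satisfies
\begin{equation}\label{eq:stationary}
P-L(P)=\Xi .
\end{equation}
Thus $P\succ0$, so the top eigenspace is all of $\R^n$ and the matrix inside
$\lambda_{\max}$ is scalar. Moreover $L(P)\preceq aP$ for some $a<1$. Expanding
$\mathbf L^k$ over words in the $B_j$ gives
$\fro{\mathbf L^k}\le\tr L^k(I)\to0$. Hence $\norm{\mathbf L}<1$.

\emph{Step 3: a smooth upper support function.} By the implicit function
theorem, the equation
\[
(I+K)^{-1}+(s'/s)L(I+K)=I+L(I)+\widetilde W(y'-y)
\]
has a smooth symmetric solution $K(y',s')$ near $(y,s)$ with $K(y,s)=0$. Along
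this solution the matrix inside $\lambda_{\max}$ is constant. Therefore
$\varphi(y',s')=\Psi(y',s',Z',Q)$ is smooth, $\varphi\ge\Phi$, and
$\varphi(y,s)=\Phi(y,s)$. Write $H_v=(1-L)^{-1}\widetilde W(v)$. At $(y,s)$,
\[
\partial_vK=-H_v,\qquad \partial_v^2K=2(1-L)^{-1}(H_v^2),\qquad
\partial_sK=s^{-1}(1-L)^{-1}L(I).
\]
The quadratic term in $K$ of
$(\kappa s)^2\Ncal_Q(Z')=\sum_{j,k}[\tr\{(I+K)B_j(I+K)B_k\}]^2$ is
\[
\mathcal Q(K)=4\sum_{j,k}\{\tr(KB_jB_k)\}^2+2\sum_{j,k}T_{jk}\tr(KB_jKB_k).
\]
By \eqref{eq:stationary}, $\tr\{\Xi(1-L)^{-1}(M)\}=\tr(PM)$ for symmetric $M$.
Let $\varpi=\tr\{PL(I)\}$. Since $\Rcal$ is concave in $\Ncal_Q$, we obtain
\begin{equation}\label{eq:derivatives}
\partial_v\varphi=-\tr\{P\widetilde W(v)\},\qquad
\partial_s\varphi=\frac\varpi s+\frac{\Rcal}{4s},\qquad
\tfrac12\partial_v^2\varphi\le\tr(PH_v^2)+\frac{\Rcal'\mathcal Q(H_v)}{(\kappa s)^2}.
\end{equation}

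\emph{Step 4: the differential inequality.} Consider the span of the
eigenvectors of $Q$ with eigenvalue at least $1/(1+\varepsilon)$. Let $\Ucal$
consist of those $v$ in this span for which $\widetilde W(v)$ is orthogonal to
$P$ and to every eigenvector of $L$ with eigenvalue above $1/2$. By
\eqref{eq:Qbound} and \eqref{eq:Tbound},
\begin{equation}\label{eq:codim}
\operatorname{codim}\Ucal\le1+\frac2\varepsilon\tr(I-Q)+4\fro T^2
\le d(s):=1+C\delta^{-9}\Ncal s^{1/5}.
\end{equation}
Let $(v_l)$ be an orthonormal basis of $\Ucal$. We claim that
\begin{equation}\label{eq:barrier}
\partial_{v_l}\varphi=0\ \text{ for all }l,\qquad
\frac12\sum_l\partial_{v_l}^2\varphi\le\partial_s\varphi .
\end{equation}
The first assertion follows from \eqref{eq:derivatives}. For the second, write
$H_l=H_{v_l}$ and let $\Theta$ be the Gram matrix of the $H_l$. The orthogonal
projection $\Pi$ onto $\Ucal$ satisfies $\Pi\preceq(1+\varepsilon)Q$. The Gram
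matrix of the $\widetilde W(v_l)$ has the same nonzero eigenvalues as
$\Gamma(Z)^{1/2}\Pi\Gamma(Z)^{1/2}$. Also $\fro{H_v}\le2\fro{\widetilde W(v)}$
for $v\in\Ucal$. It follows that
\[
\sum_l\fro{P^{1/2}\widetilde W(v_l)}^2\le\frac{(1+\varepsilon)\varpi}{\kappa s},\qquad
\norm\Theta\le\frac{4(1+\varepsilon)\norm T}{\kappa s},\qquad
\fro\Theta\le\frac{4\fro T}s .
\]
The map $K\mapsto P^{1/2}L(K)$ on $n\times n$ matrices has squared
Hilbert--Schmidt norm $\sum_{j,k}T_{jk}\tr(B_jPB_k)\le\norm T\varpi$. Hence, by
\eqref{eq:Tbound},
\[
\sum_l\fro{P^{1/2}L(H_l)}^2\le\norm\Theta\,\norm T\varpi
\le\varepsilon^2\,\frac{(1+\varepsilon)\varpi}{\kappa s}.
\]
Since $H_l=\widetilde W(v_l)+L(H_l)$, the triangle inequality gives
\begin{equation}\label{eq:mainterm}
\sum_l\tr(PH_l^2)\le\frac{(1+\varepsilon)^3\varpi}{\kappa s}=\frac\varpi s .
\end{equation}
Next let $\mathbf H=\sum_lH_l\otimes H_l$ and
$\mathbf C=\sum_j\vect(B_j)\vect(B_j)^\top$. Then $\fro{\mathbf H}=\fro\Theta$,
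while $\mathbf L$ and $\mathbf C$ both have operator norm at most one and
Frobenius norm $\fro T$. Thus
\[
\sum_l\mathcal Q(H_l)=4\tr(\mathbf L^2\mathbf H)+2\tr(\mathbf C^2\mathbf H)
\le6\fro T\fro\Theta\le\frac{24(\kappa s)^2\Ncal_Q(Z)}s .
\]
The terms containing $\Rcal'$ in \eqref{eq:derivatives} therefore sum to at most
$24q\Rcal/s=\Rcal/(4s)$. With \eqref{eq:mainterm}, this proves
\eqref{eq:barrier}.

\emph{Step 5: maximum principle.} Let
$w(y,s)=\log\PP(A+W(y+\sqrt s\,g)\succ0)$. This function is finite and smooth for
$s>0$, and
\begin{equation}\label{eq:heat}
\partial_sw=\tfrac12\Delta w+\tfrac12|\nabla w|^2,\qquad \nabla^2w\succeq-I/s .
\end{equation}
The inequality holds because $w+|y|^2/(2s)$ is the logarithm of a Laplace
transform in $y$. Put $s_0=\delta^2/(128n)$ and
$\mathcal O=\{(y,s):s_0\le s\le1,\ \Phi(y,s)<-\delta/8\}$. On $\mathcal O$ we
have $A+W(y)\succ\delta/8$ by \eqref{eq:Phiends}. So $w$ is bounded below on
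$\mathcal O$, and $w\ge-\log2$ on its slice $s=s_0$, by Markov's inequality and
$\E\fro{W(g)}^2\le n$.

Choose a smooth nondecreasing function $\psi$ on $(-\infty,-\delta/8)$ that
vanishes on $(-\infty,-\delta/4]$ and tends to infinity at $-\delta/8$. The
function
\[
w(y,s)+\psi(\Phi(y,s))+\frac{|y|^2}m+R(s),\qquad
R(s)=\int_{s_0}^s\Big(2+\frac{d(a)}{2a}\Big)\dd a,
\]
attains its minimum over $\mathcal O$. Suppose that this happens at a point with
$s>s_0$. The point remains a local minimum when $\Phi$ is replaced by its support
function $\varphi$. Since $\partial_{v_l}\varphi=0$, the second order condition
gives $\partial_{v_l}^2w\ge-\psi'\,\partial_{v_l}^2\varphi-2/m$. Using
\eqref{eq:barrier} on $\Ucal$, and \eqref{eq:codim} and \eqref{eq:heat} on its
orthogonal complement, we get
\[
\partial_sw\ge\tfrac12\Delta w\ge-\psi'\,\partial_s\varphi-1-\frac{d(s)}{2s}.
\]
Then $\partial_s\{w+\psi(\varphi)+R\}\ge1$, and decreasing $s$ lowers the
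function, a contradiction. The minimum is therefore attained at $s=s_0$.
Evaluating at $(0,1)$ and using \eqref{eq:Phiends}, we conclude that
\begin{equation}\label{eq:withlog}
\log\PP(A+W(g)\succ0)\ge-\log2-R(1)\ge-C\delta^{-9}\Ncal-C\log(2n/\delta).
\end{equation}

\emph{Step 6: removal of the dimension.} The direct sum of $p$ independent
copies of $A+W(g)$ satisfies the hypotheses with the same $\delta$, by Lehner's
criterion. Passing to it multiplies $n$, $\Ncal$ and the left side of
\eqref{eq:withlog} by $p$. Divide by $p$ and let $p\to\infty$.
\end{proof}

To insert the determinant we regularize the logarithm. Fix a smooth
$\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$.
Define $f_1$ by $f_1''(x)=-\chi(x)x^{-2}-4\{1-\chi(x)\}$ and $f_1=\log$ on
$[1/2,\infty)$, and put $f_\delta(x)=\log\delta+f_1(x/\delta)$. Then $f_\delta$
is smooth and concave, $f_\delta\ge\log$ on $(0,\infty)$ with equality on
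$[\delta/2,\infty)$, and for $\delta\le1$,
\begin{equation}\label{eq:fdelta}
\norm{f_\delta''}_\infty\le C\delta^{-2},\qquad
\sum_{k=4}^6\norm{f_\delta^{(k)}}_{L^1}\le C\delta^{-5}.
\end{equation}

\begin{corollary}[Lower bound for the peak weight]
\label{cor:lower}
Suppose that $\eta(I)\preceq I$. If $b\in\R^m$ and $M=A+W(b)$ satisfies
$M+S\succeq\delta$ with $0<\delta\le1$, then
\[
\log\Kcal(A)\ge\Tr\log(M+S)-|b|^2/2-C\delta^{-9}\Ncal .
\]
\end{corollary}
\begin{proof}
The set $\Omega=\{y:M\pm W(y)\succ\delta/2\}$ is convex and symmetric.
Theorem~\ref{thm:positive}, applied to $\diag(M+W,M-W)-\delta/2$, gives
$\log\gamma(\Omega)\ge-C\delta^{-9}\Ncal$. Translating $g$ by $b$ gives
$\Kcal(A)=e^{-|b|^2/2}\E[\mathfrak D(M+W(g))e^{-\langle b,g\rangle}]$. Restrict
this expectation to $\Omega$ and apply Jensen's inequality. Since
$\E[g\mid g\in\Omega]=0$,
\[
\log\Kcal(A)\ge-|b|^2/2+\log\gamma(\Omega)
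+\E[\tr f_\delta(M+W(g))\mid g\in\Omega].
\]
The function $y\mapsto\tr f_\delta(M+W(y))$ is concave, so by \eqref{eq:Harge}
the conditioning may be dropped. By Lemma~\ref{lem:linear} and
\eqref{eq:fdelta}, the unconditional mean is at least
$\Tr\log(M+S)-C\delta^{-5}\Ncal$.
\end{proof}

\section{The Dyson formula for peak intensities and heights}
\label{sec:dyson}

\subsection{The Dyson system}
We look for symmetric matrices $G\succ0$ and $F\succeq0$ such that
\begin{equation}\label{eq:system}
G^{-1}+\eta(G)=A+\Ccal(G+F),\qquad F=G\eta(F)G .
\end{equation}
To a solution we attach
\begin{equation}\label{eq:value}
P=G+F,\qquad b_*=\big(\tr(A_iP)\big)_{i\le m},\qquad
\Fcal=-\log\det G+\tfrac12\tr\{G\eta(G)\}-\tfrac12|b_*|^2 .
\end{equation}
Then $W(b_*)=\Ccal(P)$ and $|b_*|^2=\tr\{P\Ccal(P)\}$. The first equation in
\eqref{eq:system} is the Dyson equation at $z=0$ for the shifted mean
$A+W(b_*)$. The matrix $F$ is the Lagrange multiplier of the constraint that the
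shifted free model be nonnegative.

\begin{definition}[Regular and gapped solutions]
\label{def:regular}
Let $\Lambda\ge1$. A solution of \eqref{eq:system} is \emph{$\Lambda$-regular}
if $F\preceq\Lambda G$ and some symmetric $Y$ satisfies
\[
G\preceq Y\preceq\Lambda G,\qquad G\eta(Y)G\preceq Y .
\]
It is \emph{gapped} if, in addition, $F=0$ and
$G\eta(Y)G\preceq(1-\Lambda^{-1})Y$.
\end{definition}

These conditions and the number $\Ncal(G)$ are unchanged by linear changes of
coordinates in the tangent space.

\begin{theorem}[Dyson formula for the peak weight]
\label{thm:dyson}
Let $(G,F)$ be a $\Lambda$-regular solution of \eqref{eq:system}, and put
\[
\Ecal=\begin{cases}
\Ncal(G),&\text{if the solution is gapped},\\
\Ncal(G)+n^{20/21}\Ncal(G)^{1/21},&\text{otherwise}.
\end{cases}
\]
The following hold with a constant $C_\Lambda$ that depends only on $\Lambda$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
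\item For every symmetric $A'$,
$\log\Kcal(A')\le\Fcal+\tr\{P(A'-A)\}+C_\Lambda\Ecal$.
\item For $0<\delta\le1$,
$\log\Kcal(A+\delta G^{-1})\ge\Fcal-C_\Lambda\delta^{-9}\Ncal(G)$.
\item Suppose that the solution is gapped, or that some $b_0\in\R^m$ satisfies
\begin{equation}\label{eq:inward}
G^{-1}\preceq W(b_0)\preceq\Lambda G^{-1},\qquad |b_0|^2\le\Lambda n .
\end{equation}
Then
\begin{equation}\label{eq:main}
|\log\Kcal(A)-\Fcal|\le C_\Lambda\Ecal .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof constants may depend on $\Lambda$. The congruence
$M\mapsto G^{1/2}MG^{1/2}$ adds $\log\det G$ to both $\log\Kcal$ and $\Fcal$, so
we may assume $G=I$. Then
\[
\eta(F)=F,\qquad \eta^k(I)\preceq\eta^k(Y)\preceq\Lambda\quad(k\ge0),\qquad
M_1:=A+W(b_*)=I+\eta(I).
\]
Dividing all matrices by $\sqrt\Lambda$ shows that Corollary~\ref{cor:lower}
applies. Let $\mathcal L_*=\tr\eta(I)/2$, so that
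$\Fcal=\mathcal L_*-|b_*|^2/2$. If $\Ncal=0$, then $W=0$, $F=0$ and $A=I$, and
the claims are elementary. We assume $\Ncal>0$.

\emph{Step 1: an explicit family of free models.} For $0<\rho\le1$ let
$M_\rho=\rho^{-1}I+\rho\eta(I)$. By \eqref{eq:factor},
$M_\rho+S=\rho^{-1}(1+\rho\Lc)^*(1+\rho\Lc)$. Since
$(\Lc^k)^*\Lc^k=\eta^k(I)\preceq\Lambda$, the Neumann series for
$(1+\rho\Lc)^{-1}$ converges when $\rho<1$, and
\begin{equation}\label{eq:gap}
M_\rho+S\succeq(1-\rho)^2/\Lambda .
\end{equation}
As $\Lc^*$ annihilates the vacuum, $R_\rho=(M_\rho+S)^{-1}$ acts on the vacuum
subspace as $\rho\sum_k(-\rho\Lc)^k$, and these terms have orthogonal ranges
there. Hence
\begin{equation}\label{eq:moments}
\Ev[R_\rho]=\rho I,\qquad
\Ev[R_\rho FR_\rho]=\rho^2\sum_k\rho^{2k}\eta^k(F)=\frac{\rho^2}{1-\rho^2}F .
\end{equation}
By the first identity, the derivative of $\Tr\log(M_\rho+S)$ in $\rho$ is
$-n/\rho+\rho\tr\eta(I)$. The limit $\rho\to0$ fixes the constant of
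integration, and
\begin{equation}\label{eq:logdet}
\Tr\log(M_\rho+S)=-n\log\rho+\rho^2\mathcal L_* .
\end{equation}
In the gapped case $\eta^k(I)\preceq\Lambda(1-\Lambda^{-1})^k$, so the series
also converges at $\rho=1$. Then $M_1+S\succeq\delta_0$ for some
$\delta_0=\delta_0(\Lambda)\in(0,1]$, $\Ev[R_1]=I$, and \eqref{eq:logdet} holds
at $\rho=1$.

\emph{Step 2: a tangent inequality.} We construct a smooth concave $f$, with
$f\ge\log$ on $(0,\infty)$, such that for every symmetric $M$,
\begin{equation}\label{eq:tangent}
\Tr f(M+S)\le\mathcal L_*+\tr\{P(M-M_1)\}+C\alpha n .
\end{equation}
Here $\alpha=0$ in the gapped case, and $0<\alpha\le1/2$ is arbitrary otherwise.
Whenever $M_\rho+S\succeq\delta$, Klein's trace inequality for the concave
function $f_\delta$ gives
\begin{equation}\label{eq:Klein}
\Tr f_\delta(M+S)\le\Tr\log(M_\rho+S)+\rho\tr(M-M_\rho).
\end{equation}
In the gapped case this is \eqref{eq:tangent}, with $\rho=1$ and
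$f=f_{\delta_0}$.

Otherwise take $\rho=1-\alpha$ and $\delta=\alpha^4/\Lambda$, so that
\eqref{eq:Klein} holds by \eqref{eq:gap}. Fix a smooth concave $\omega_1$ that
vanishes on $[0,\infty)$ and has $\omega_1''=-1$ on $(-\infty,-1]$. Put
$\omega(x)=\delta\omega_1(x/\delta)$ and $f=f_\delta+\omega$. This $f$ also
satisfies \eqref{eq:fdelta}, and $\omega(x)\le-(x+\delta)_-^2/(2\delta)$, where
$x_-=\max\{-x,0\}$. Consider the positive operator
\[
\mathsf T=(\rho^{-2}-1)R_\rho FR_\rho+\alpha I .
\]
By \eqref{eq:gap} and \eqref{eq:moments},
\[
\Ev[\mathsf T]=F+\alpha I,\qquad \norm{\mathsf T}\le C\alpha^{-3},\qquad
\Tr\{\mathsf T(M_\rho+S)\}=(\rho^{-2}-1)\rho\tr F+\alpha\tr M_\rho\le C\alpha n .
\]
In particular $\Tr\mathsf T\le Cn$ and $\delta\Tr\mathsf T^2\le C\alpha n$.
With $\mathsf U=M+S+\delta$,
\begin{align*}
\Tr\omega(M+S)&\le-\frac{\Tr\mathsf U_-^2}{2\delta}
\le-\Tr(\mathsf T\mathsf U_-)+\frac\delta2\Tr\mathsf T^2
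\le\Tr(\mathsf T\mathsf U)+\frac\delta2\Tr\mathsf T^2\\
&\le\tr\{(F+\alpha I)(M-M_\rho)\}+C\alpha n .
\end{align*}
Add this to \eqref{eq:Klein}. Since $\rho I+F+\alpha I=P$ and
$\norm{M_\rho-M_1}\le C\alpha$, \eqref{eq:logdet} yields \eqref{eq:tangent}.

\emph{Step 3: upper bound.} We have $\mathfrak D(M)\le\exp\tr f(M)$ for all
symmetric $M$. Let $\delta$ be the value used in Step~2.
Lemmas~\ref{lem:meanfield} and~\ref{lem:linear} give
\[
\log\Kcal(A')\le\sup_b\big\{\Tr f(A'+W(b)+S)-|b|^2/2\big\}+C\delta^{-5}\Ncal .
\]
Insert \eqref{eq:tangent} and use $\tr\{PW(b)\}=\langle b_*,b\rangle$. The
expression in braces is then at most
\begin{equation}\label{eq:strong}
\Fcal+\tr\{P(A'-A)\}-|b-b_*|^2/2+C\alpha n .
\end{equation}
This proves (i) in the gapped case. Otherwise the total error is at most
$C(\alpha n+\alpha^{-20}\Ncal)$, and we choose
$\alpha=\frac12\min\{1,(\Ncal/n)^{1/21}\}$.

\emph{Step 4: lower bounds.} We have $M_1+S\succeq0$ and
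$M_\rho\preceq M_1+\rho^{-1}-1$. Letting $\rho\to1$ in \eqref{eq:logdet} shows
that $\Tr\log(M+S)\ge\mathcal L_*$ whenever $M\succ M_1$.
Corollary~\ref{cor:lower} with $b=b_*$ now gives (ii), and it also gives the
lower bound in \eqref{eq:main} in the gapped case. Under \eqref{eq:inward}, take
$b=b_*+\alpha b_0$ with $\alpha$ as in Step~3. Then
$A+W(b)\succeq M_1+\alpha$ and
\[
|b|^2-|b_*|^2=2\alpha\tr\{PW(b_0)\}+\alpha^2|b_0|^2\le C\alpha n .
\]
Corollary~\ref{cor:lower} gives
$\log\Kcal(A)\ge\Fcal-C(\alpha n+\alpha^{-9}\Ncal)\ge\Fcal-C\Ecal$.
\end{proof}

Condition \eqref{eq:inward} says that the noise can move the Hessian into the
cone at a Gaussian cost of order $n$. If $X$ has constant variance, then
$W(\iota)=\Cov(\nabla X(t))\succ0$, so a multiple of $\iota$ is a natural
candidate for $b_0$.

\begin{remark}[Variational meaning]
\label{rem:variational}
Letting $\alpha\to0$ in \eqref{eq:strong} shows that
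\[
\Tr\log(A+W(b)+S)-|b|^2/2\le\Fcal-|b-b_*|^2/2
\]
whenever the operator is positive and invertible. The left side is the analogue,
with arbitrarily many shift variables, of the functional maximized in
\citep{BBM2}. Conversely, suppose that it has a maximizer at which the operator
has spectrum in $[\delta,1/\delta]$, and let $R$ be the inverse of that operator.
Then $G=\Ev[R]$ and $F=0$ solve \eqref{eq:system}. Differentiating
\eqref{eq:MDE} in $z$ gives $\Ev[R^2]=G^2+G\eta(\Ev[R^2])G$. Taking for $Y$ a
multiple of $\Ev[R^2]$ shows that this solution is gapped, with $\Lambda$
depending only on $\delta$.
\end{remark}

\begin{remark}[Optimality of the gapped error]
\label{rem:optimal}
Let the Hessian law be $\diag(2+g_1,\dots,2+g_n)$. Then $G=I/2$ is a gapped
solution with $\Lambda=2$, $\Fcal=n\log2$ and $\Ncal(G)=n/16$, whereas
$\log\Kcal(A)=n\log\E(2+g_1)_+$ and $\E(2+g_1)_+>2$. So the error in
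\eqref{eq:main} can be of exact order $\Ncal(G)$, and the condition
$\Ncal(G)=o(n)$ for an error $o(n)$ cannot be relaxed to $O(n)$.
\end{remark}

\subsection{Peak heights}
Because the upper bound in Theorem~\ref{thm:dyson} holds for every mean $A'$, it
controls the moment generating function of the height.

\begin{corollary}[Peak intensity and peak height]
\label{cor:height}
Let $X$ satisfy Assumption~\ref{ass:regularity}, and suppose that
\eqref{eq:representation} satisfies the hypotheses of
Theorem~\ref{thm:dyson}(iii). Put
$x_*=\bar\mu+\tr\{PW(\iota)\}$, where
$W(\iota)=\Cov(-\nabla^2X(t),X(t)\mid\nabla X(t))$. Then, for every $a>0$,
\[
\big|\log\ell(t)-\log p_{\nabla X(t)}(0)-\Fcal\big|\le C_\Lambda\Ecal,\qquad
\int_{|x-x_*|>a|\iota|}h_t(x)\dd x\le2\exp\big(2C_\Lambda\Ecal-a^2/2\big).
\]
\end{corollary}
\begin{proof}
The first bound combines \eqref{eq:KR} and \eqref{eq:main}. For $\lambda\in\R$,
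a Gaussian translation in \eqref{eq:tilted} and Theorem~\ref{thm:dyson} give
\[
\int e^{\lambda\langle\iota,y\rangle}\nu(\mathrm dy)
=e^{\lambda^2|\iota|^2/2}\,\frac{\Kcal(A+\lambda W(\iota))}{\Kcal(A)}
\le\exp\big\{\lambda(x_*-\bar\mu)+\lambda^2|\iota|^2/2+2C_\Lambda\Ecal\big\}.
\]
Markov's inequality with $\lambda=\pm a/|\iota|$ gives the second.
\end{proof}

Here $|\iota|$ is the standard deviation of $X(t)$ given the gradient. A typical
peak thus lies within $O(1+\sqrt\Ecal)$ standard deviations of $x_*$, while
$x_*-\bar\mu$ is usually of order $\sqrt n$ standard deviations.

\section{Two-sided bounds for arbitrary jet laws}
\label{sec:universal}
We now drop all assumptions on $A$ and the $A_i$. Conditioning on a peak may then
shrink the covariance of the Hessian as well as shift its mean. Write $\KL$ for
relative entropy with respect to $\gamma$. For $0\prec Q\preceq I$, let
$\Hcal(Q)=(\tr Q-m-\log\det Q)/2$, so that the Gaussian law with mean $b$ and
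covariance $Q$ has relative entropy $|b|^2/2+\Hcal(Q)$. For $p\in\{0,1\}$ and
$r>0$, define
\begin{equation}\label{eq:program}
\begin{split}
\Gcal_{p,r}=\sup\big\{&p\log\det M-|b|^2/2-\Hcal(Q):\\
&\quad M=A+W(b)\succ0,\ \ 0\prec Q\preceq I,\ \ \eta_Q(M^{-1})\preceq rM\big\},
\end{split}
\end{equation}
with $\sup\emptyset=-\infty$. In the variables $b$ and $T=Q^{1/2}$ the objective
is concave. The last constraint reads
$\sum_kW(Te_k)M^{-1}W(Te_k)\preceq rM$, which is a linear matrix inequality by a
Schur complement. Put $\Kcal_1=\Kcal(A)$ and $\Kcal_0=\PP(A+W(g)\succ0)$. The
upper bound below iterates an entropy form of the symmetrization argument of
Milman and Pajor \citep{MP}.

\begin{theorem}[Universal bounds for the peak weight]
\label{thm:universal}
For every $n$, all symmetric matrices $A,A_1,\dots,A_m$ and $p\in\{0,1\}$,
\[
\Gcal_{p,1/16}-Cn\le\log\Kcal_p\le\Gcal_{p,6}.
\]
\end{theorem}

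\begin{proof}
\emph{Step 1: symmetrization.} For the upper bound we may assume $\Kcal_p>0$.
Let $\nu$ have $\gamma$-density proportional to
$\det(A+W(y))^p\ind_{\{A+W(y)\succ0\}}$. Let $b$ be its mean, $\nu_0$ its
centered translate, and $M=A+W(b)\succ0$. By concavity of $\log\det$,
\begin{equation}\label{eq:Gibbs}
\log\Kcal_p=p\int\log\det(A+W(y))\,\nu(\mathrm dy)-\KL(\nu)
\le p\log\det M-|b|^2/2-\KL(\nu_0).
\end{equation}
The law $\nu_0$ is carried by the convex set $\Omega=\{y:M+W(y)\succ0\}$. Put
$\Omega_0=\Omega\cap(-\Omega)$. Given independent $y,y'$ with law $\nu_{j-1}$,
set $z=(y+y')/\sqrt2$ and $z'=(y-y')/\sqrt2$, and let $\nu_j$ be the law of $z$.
By induction, $\nu_j$ is centered and carried by $2^{j/2}\Omega$.

Conditionally on $z$, the vector $z'$ lies in
$\Omega(z)=\{z':z\pm z'\in2^{j/2}\Omega\}$, so its conditional law has relative
entropy at least $-\log\gamma(\Omega(z))$. This is a convex function of $z$,
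because marginals of log-concave functions are log-concave \citep{Prekopa}.
Rotation invariance, the chain rule for entropy and Jensen's inequality give
\[
2\KL(\nu_{j-1})\ge\KL(\nu_j)-\log\gamma(2^{j/2}\Omega_0).
\]
Iterating, we obtain
$\KL(\nu_0)\ge-\sum_{j\ge1}2^{-j}\log\gamma(2^{j/2}\Omega_0)$.

\emph{Step 2: upper bound.} Let $Q_j$ be the covariance of $\gamma$ conditioned
on $2^{j/2}\Omega_0$. By \eqref{eq:Harge}, $0\prec Q_j\preceq I$. Since Gaussian
laws maximize entropy for a given covariance,
$-\log\gamma(2^{j/2}\Omega_0)\ge\Hcal(Q_j)$. The function
\[
\sigma(T)=\Big\|\sum_k\big\{M^{-1/2}W(Te_k)M^{-1/2}\big\}^2\Big\|^{1/2}
\]
is a seminorm, being the operator norm of a block row that is linear in $T$. On
$2^{j/2}\Omega_0$ we have $\norm{M^{-1/2}W(y)M^{-1/2}}\le2^{j/2}$, and averaging
the square of this matrix gives $\sigma(Q_j^{1/2})\le2^{j/2}$. Let
$T=\sum_{j\ge1}2^{-j}Q_j^{1/2}$ and $Q=T^2$. Then
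$\sigma(T)\le1+\sqrt2<\sqrt6$, which means $\eta_Q(M^{-1})\preceq6M$. Convexity
of $T\mapsto\Hcal(T^2)$ gives
$\Hcal(Q)\le\sum_j2^{-j}\Hcal(Q_j)\le\KL(\nu_0)$. The upper bound follows from
\eqref{eq:Gibbs}.

\emph{Step 3: lower bound.} Let $(b,Q)$ be feasible for $r=1/16$. After a
congruence we may assume $M=I$. The matrix $\Gamma_Q=Q^{1/2}\Gamma(I)Q^{1/2}$
has trace $\tr\eta_Q(I)\le n$. Replace $Q$ by
$Q^{1/2}(I+\Gamma_Q)^{-1}Q^{1/2}$. This keeps feasibility, raises $\Hcal$ by at
most $n/2$, and changes each eigenvalue $\lambda$ of $\Gamma_Q$ into
$\lambda/(1+\lambda)$. We may therefore assume $\Ncal_Q(I)\le n$.

Let $W'(y)=W(Q^{1/2}y)$, $\Omega_a=\{y:\norm{W'(y)}<a\}$ and
$u(a)=\log\gamma(\Omega_a)\le0$. The free model of $W'$ has norm at most $1/2$.
Theorem~\ref{thm:positive}, applied to $5/8+\diag(W',-W')$, gives
$u(5/8)\ge-Cn$. By the mean value theorem, $au'(a)\le Cn$ for some
$a\in[5/8,3/4]$. Let $\Sigma=\Cov(g\mid g\in\Omega_a)$. Then
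$\Sigma\preceq I$ by \eqref{eq:Harge}, and differentiating the dilation
$\Omega_a=a\Omega_1$ gives $au'(a)=\tr(I-\Sigma)$. The law $\pi$ of
$b+Q^{1/2}g$ given $g\in\Omega_a$ satisfies
\[
\KL(\pi)=-u(a)+|b|^2/2+\Hcal(Q)+\tfrac12\tr\{(I-Q)(I-\Sigma)\}
\le|b|^2/2+\Hcal(Q)+Cn .
\]
Under $\pi$ we have $A+W(y)\succeq1/4$. Jensen's inequality gives
$\log\Kcal_p\ge-n\log4-\KL(\pi)$, which completes the proof.
\end{proof}

For a centered Hessian law, replacing $b$ by $\sqrt{96}\,b$ maps feasible points
for $r=6$ to feasible points for $r=1/16$. With $\mathcal I=-\Gcal_{0,6}$, this
gives
\[
\mathcal I\le-\log\PP(W(g)\succ0)\le96\,\mathcal I+Cn .
\]
Thus one concave program determines $n-\log\PP(W(g)\succ0)$ up to an absolute
factor, for every centered Gaussian symmetric matrix.

\section{Fields with many interacting sites}
\label{sec:examples}
In both examples the parameter space is a product of $k$-dimensional factors
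indexed by a finite set $\Vcal$, so that $n=k|\Vcal|$. We will find
$\Ncal=O(n/k)$, and the errors per coordinate will not depend on $\Vcal$.

\subsection{The elastic manifold}
Let $D\succ0$ be a matrix indexed by $\Vcal$ and invariant under a transitive
group of permutations, for example a massive lattice Laplacian on a discrete
torus. Let $Z_v$, $v\in\Vcal$, be independent copies of a centered stationary
isotropic field on $\R^k$ satisfying Assumption~\ref{ass:regularity}, with
\[
\Cov(\partial_{ij}Z_v,\partial_{i'j'}Z_v)=\frac\varkappa{k+2}
(\delta_{ij}\delta_{i'j'}+\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}),
\qquad\varkappa>0 .
\]
On $\mathcal M=(\R^k)^\Vcal$, consider
$X(t)=-\frac12\sum_{u,v}D_{uv}\langle t_u,t_v\rangle+\sum_vZ_v(t_v)$. Its local
maxima are the stable configurations of the elastic manifold. Write $\tau$ for
the normalized trace of matrices indexed by $\Vcal$.

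\begin{proposition}[Elastic manifold, uniformly in the volume]
\label{prop:elastic}
If $\varkappa\tau(D^{-2})\ge1$, define $\mu\ge0$ by
$\varkappa\tau\{(D+\mu)^{-2}\}=1$. Otherwise put $\mu=0$. Then
\[
\frac1n\log\E[N(\mathcal M)]=\tau\{\log(I+\mu D^{-1})\}-\mu\tau\{(D+\mu)^{-1}\}
-\frac{\mu^2}{2\varkappa}+O(k^{-1/21}),
\]
with a constant depending only on $\varkappa$ and on upper bounds for $\norm D$
and $\norm{D^{-1}}$. If $\varkappa\tau(D^{-2})\le1-\epsilon$ with $\epsilon>0$,
then $\log\E[N(\mathcal M)]=O(|\Vcal|)$ uniformly in $k$, with a constant that
also depends on $\epsilon$.
\end{proposition}
\begin{proof}
The Hessian is independent of the gradient, and $A=D\otimes I_k$ at every $t$.
The gradient density at zero integrates over $t$ to $1/\det A$, so
$\E[N(\mathcal M)]=\Kcal(A)/\det A$. For symmetric $B$,
\[
\eta(B\otimes I_k)=\Ccal(B\otimes I_k)=\varkappa\diag(B)\otimes I_k,
\]
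and functions of $D$ have constant diagonal. Hence $G=(A+\mu)^{-1}$ and
$F=\mu G^2$ solve \eqref{eq:system}, with $\Ccal(F)=\mu I$. Since
$\mu\le\sqrt\varkappa$ and $G\eta(G^2)G=\varkappa\tau\{(D+\mu)^{-2}\}G^2$, a
multiple of $G^2$ serves as $Y$. The solution is regular, and it is gapped in the
last case. A multiple of $(\tr A_i)_i$ satisfies \eqref{eq:inward}. Each site
contributes one covariance eigenvalue $\varkappa$ and fewer than $k^2$
eigenvalues $2\varkappa/(k+2)$, so $\Ncal(G)=O(|\Vcal|)$. Finally,
$\Fcal=-\log\det G-\mu\tr G-n\mu^2/(2\varkappa)$, and \eqref{eq:main} applies.
\end{proof}

This is the formula of \citep{FLD}, proved in \citep{BBM2} for a fixed torus as
$k\to\infty$. By Proposition~\ref{prop:elastic} it remains valid however fast the
volume grows with $k$, and also when the infinite-volume limit is taken first.

\subsection{Products of spheres}
Let $\mathcal M=(\mathbb S^k)^\Vcal$, and let $X$ be centered with covariance
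$\xi((\langle t_v,t_v'\rangle)_{v\in\Vcal})$, where $\xi$ is a polynomial with
nonnegative coefficients. Write $\xi_v$ and $\xi_{uv}$ for its first and second
partial derivatives at $(1,\dots,1)$. We call the interaction pattern regular if
$\xi'=\xi_v$, $\xi^\circ=\xi_{vv}$ and $\xi''=\sum_u\xi_{uv}$ do not depend on
$v$. The pattern may be arbitrarily sparse and need not have any symmetry.

\begin{proposition}[Products of arbitrarily many spheres]
\label{prop:spheres}
For a regular pattern with $\xi''\ge\xi'>0$,
\[
\Big|\frac1n\log\E[N(\mathcal M)]-\frac12\log\frac{\xi''}{\xi'}
+\frac{\xi''-\xi'}{\xi''+\xi'}\Big|\le Ck^{-1/21},
\]
where $C$ is an absolute constant.
\end{proposition}
\begin{proof}
Differentiating the covariance shows that the gradient has covariance $\xi'I$ and
is independent of the Hessian. The Hessian is the sum of two independent centered
matrices. The first has independent entries up to symmetry, with variance
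$\xi_{uv}$ in block $(u,v)$, doubled on the diagonal. The second is
$\bigoplus_vz_vI_k$, where $\Cov(z_u,z_v)=\xi_{uv}+\xi'\delta_{uv}$. Divide the
Hessian by $\sigma=(k\xi''+2\xi^\circ+\xi')^{1/2}$. Then
\[
A=0,\qquad \eta(I)=I,\qquad \Ccal(I)=aI,\qquad
a=\frac{k(\xi''+\xi')+2\xi^\circ}{\sigma^2}\in[1,2].
\]
Thus $G=I$ and $F=(2/a-1)I$ form a $1$-regular solution, $b_0=(\tr A_i/a)_i$
satisfies \eqref{eq:inward}, and $\Fcal=n(1/2-2/a)$. Since
$\sum_u\xi_{uv}^2\le\xi''^2$, the covariance of each of the two normalized
matrices has Hilbert--Schmidt norm at most $2|\Vcal|^{1/2}$. Hence
$\Ncal\le16|\Vcal|$. By \eqref{eq:KR},
\[
\E[N(\mathcal M)]=\mathrm{vol}(\mathbb S^k)^{|\Vcal|}(2\pi\xi')^{-n/2}\sigma^n\Kcal(0).
\]
Now use \eqref{eq:main}, together with
$\log\mathrm{vol}(\mathbb S^k)=\frac k2\log(2\pi e/k)+O(1)$,
$\sigma^2=k\xi''\{1+O(1/k)\}$ and $a=1+\xi'/\xi''+O(1/k)$.
\end{proof}

For one sphere this is the complexity found by Auffinger and Ben Arous
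\citep{ABA}. Products with a fixed number of factors are studied in
\citep{McKenna,HS}. In the notation of the proof, Corollary~\ref{cor:height}
places the typical peak at height $x_*=2n\xi'/(a\sigma)$.

\section{Discussion}
\label{sec:discussion}
On a surface, the peak constraint involves only the trace and the traceless norm
of the Hessian. For $n\ge3$ no such pointwise description exists, but at the
exponential scale a second moment condition takes its place.
Theorem~\ref{thm:universal} shows this up to universal constants for every
Gaussian law. Theorem~\ref{thm:dyson} gives the exact exponent when the effective
number of blocks is $o(n)$ and the Dyson system has a regular solution that is
gapped or satisfies \eqref{eq:inward}.

Regularity is a real restriction. It is not designed for means with isolated
eigenvalues that must be pulled into the cone, as can happen with a low-rank
signal. Theorem~\ref{thm:universal} and Corollary~\ref{cor:lower} still apply to
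such laws, but we do not determine their exact exponent. We have also made no
attempt to optimize the exponents $9$ and $1/21$. Although all bounds hold for
every $n$, the constants are too large for numerical use in dimension three,
where an exact reduction like that of \citep{CYC} would still be valuable.

\appendix
\section{Linear eigenvalue statistics}
\label{app:statistics}
The first lemma compares a Gaussian matrix with its free model by interpolation,
in the spirit of \citep{BBvH}, with an error measured by $\Ncal$. The second is a
mean-field bound for log-concave tilts; related bounds appear in \citep{LMY}.

\begin{lemma}[Comparison with the free model]
\label{lem:linear}
Let $f\in C^6(\R)$ satisfy $f^{(k)}(x)=O(|x|^{2-k})$ as $|x|\to\infty$, for
$0\le k\le6$. For every symmetric $M$,
\[
\big|\E\tr f(M+W(g))-\Tr f(M+S)\big|\le\Ncal\sum_{k=4}^6\norm{f^{(k)}}_{L^1}.
\]
\end{lemma}
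\begin{proof}
Fix $z$ with $a=\operatorname{Im}z>0$. Put
$V(M,s)=\Tr\log(M+\sqrt sS-z)$, $R=(M+\sqrt sS-z)^{-1}$ and $G=\Ev[R]$. Then
$\partial_HV=\tr(GH)$, and \eqref{eq:MDE} reads $G^{-1}+s\eta(G)=M-z$. Hence
\[
\partial_sV=\frac{n-\tr\{(M-z)G\}}{2s}=-\tfrac12\tr\{G\eta(G)\}.
\]
The derivative of $M\mapsto G$ is $\mathcal D(H)=-\Ev[RHR]$, which satisfies
$\fro{\mathcal D(H)}\le a^{-2}\fro H$. Differentiating the Dyson equation gives
$\mathcal D(H)=-GHG+sG\eta(\mathcal D(H))G$, so that
\[
\frac12\sum_i\partial_{A_i}^2V-\partial_sV
=\frac s2\sum_i\tr\{A_iG\eta(\mathcal D(A_i))G\}.
\]
The last sum is the trace of the composition of the maps $\Ccal$,
$H\mapsto GHG$, $\eta$ and $\mathcal D$. Its modulus is therefore at most
$\Ncal a^{-4}$. Let $\pi$ be the expected eigenvalue counting measure of
$M+W(g)$ minus the spectral measure of $M+S$ under $\Tr$. Integrating the
derivative of $s\mapsto\E V(M+\sqrt{1-s}\,W(g),s)$ over $(0,1)$ shows that the
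analytic function $U(z)=\int\log(\lambda-z)\pi(\mathrm d\lambda)$ satisfies
$|U(z)|\le\Ncal/(4a^4)$.

Suppose first that $f$ has compact support, and let
$u(a)=\int f'(x)U(x+\mathrm ia)\dd x$. As $a\downarrow0$, the argument of
$\lambda-x-\mathrm ia$ tends to a straight angle, with negative sign, for
$x>\lambda$, and to zero for $x<\lambda$. Hence
$|\int f\dd\pi|\le\limsup_{a\downarrow0}|u(a)|$. Analyticity and integration by
parts give $|u^{(k)}(a)|\le\Ncal\norm{f^{(k+1)}}_{L^1}/(4a^4)$ for $k\le5$.
Taylor's formula at $a=1$, with its first three terms written as an integral over
$(1,\infty)$, gives
\[
u(0+)=-\frac12\int_1^\infty a^2u'''(a)\dd a-\frac{u'''(1)}6+\frac{u^{(4)}(1)}{24}
-\frac1{24}\int_0^1a^4u^{(5)}(a)\dd a .
\]
This proves the bound for compactly supported $f$. In general, multiply $f$ by a
smooth cutoff at scale $r$. The derivatives of order $4$ to $6$ change by $O(1/r)$
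in $L^1$, and we let $r\to\infty$.
\end{proof}

\begin{lemma}[Exponential moments of concave statistics]
\label{lem:meanfield}
Let $f$ be smooth and concave with bounded second derivative. For every
symmetric $M$,
\[
\log\E\,e^{\tr f(M+W(g))}\le\sup_{b\in\R^m}\big\{\E\tr f(M+W(b+g))-|b|^2/2\big\}
+\tfrac12\norm{f''}_\infty^2\Ncal .
\]
\end{lemma}
\begin{proof}
Let $u(y)=\tr f(M+W(y))$. Both $-f$ and $f(x)+\norm{f''}_\infty x^2/2$ are
convex, so $0\preceq-\nabla^2u\preceq\norm{f''}_\infty\Gamma(I)$. Hence
$\fro{\nabla^2u}^2\le\norm{f''}_\infty^2\Ncal$. Talagrand's inequality
\citep{Talagrand} bounds the squared quadratic Wasserstein distance from a law to
$\gamma$ by twice its relative entropy. With the Gibbs variational principle, it
gives
\[
\log\E e^{u(g)}\le\E\sup_y\{u(g+y)-|y|^2/2\}.
\]
Let $b$ maximize $\E u(g+b)-|b|^2/2$, so that $b=\E\nabla u(g+b)$. Bounding $u$
by its tangent plane at $g+b$ gives
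\[
\sup_y\{u(g+y)-|y|^2/2\}\le u(g+b)-|b|^2/2+|\nabla u(g+b)-b|^2/2 .
\]
By the Gaussian Poincar\'e inequality, the mean of the last term is at most
$\frac12\E\fro{\nabla^2u(g+b)}^2$.
\end{proof}

\end{document}
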